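\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Aut}{\mathbf{Aut}^{\otimes,\partial}}
\newcommand{\Cat}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\underline{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[A short proof of differential Tannaka duality]{A short proof of Tannaka duality for linear differential algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H05, 16T05, 18M25}
\keywords{Tannakian categories, differential Hopf algebras, linear differential algebraic groups}

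\begin{document}

\begin{abstract}
We give a short proof of Ovchinnikov's theorem that a neutral differential Tannakian category is the category of representations of a pro-linear differential algebraic group. The proof works with a single system of linear equations and does not assume classical Tannaka duality. It also shows that one of the original axioms is redundant.
\end{abstract}

\maketitle

\section{Introduction}

Saavedra's theorem identifies neutral Tannakian categories with categories of representations of affine group schemes \cite{Saavedra,DM}. Representations of the linear differential algebraic groups of Cassidy \cite{Cassidy} carry one more operation, the prolongation $X\mapsto X^{(1)}$. Ovchinnikov axiomatized this operation and proved the differential analogue of Saavedra's theorem \cite[Theorems 1 and 2]{Ovch}. Our purpose is to give a simpler proof of his result.

The original proof adapts the construction of Deligne and Milne \cite{DM}. It relies on six lemmas and the reconstruction theorem of \cite{OvchRecover}, and on an embedding theorem from \cite{Cassidy}. Kamensky \cite{KamModel} proved a weaker statement by model theory. The most economical approach we know of is that of Kamensky \cite{KamOp} and of Gillet, Gorchinskiy, and Ovchinnikov \cite{GGO}, who work in much more general settings. They construct an auxiliary tensor category of modules in the given category, regard prolongation as a tensor functor into it, and reduce to the classical theory. The classical theorem, in turn, is usually proved by realizing subcategories as categories of modules over finite dimensional algebras \cite{DM}, or through the Barr--Beck theorem \cite{DeligneFS}.

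We use neither the auxiliary category nor the classical theorem. To each object $X$, with a basis of its fiber, we attach a square matrix $T_X$ of unknowns. To each morphism $f:X\to Y$, with matrix $[f]$, we attach the equation
\[
[f]\,T_X=T_Y\,[f].
\]
The proof consists of two observations about this linear system.
\begin{enumerate}
\item \emph{The system contains its own derivative}: the derivative of the equation for $f$ is a block of the equation for the prolongation of $f$. This gives the differential structure (Lemma~\ref{Derivation}).
\item \emph{The scalar solutions of any finite part of the system form the fiber of an object.} This shows that every subcomodule of a fiber comes from a subobject (Lemma~\ref{Subobjects}), and the equivalence of categories follows.
\end{enumerate}
The axioms of a differential Hopf algebra need no verification, because they follow from Yoneda's lemma. Beyond that lemma, we use only the first properties of abelian categories, duals, and comodules.

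Several ingredients are borrowed. The presentation of a Hopf algebra by matrix coefficients is the usual coend \cite{DeligneFS,JS}, and our derivation is that of \cite{OvchRecover,Ovch}, written in a basis. Realizing a commutant as the fiber of an object is an idea found in \cite[Lemma 2.12]{DM} and, for finite diagrams, in Nori's work \cite[Chapter 7]{HMS}. The arguments with graphs and the regular comodule in Proposition~\ref{Equivalence} are standard; compare \cite[\S2]{Serre} and \cite[\S3.5]{Waterhouse}. Our contribution is the short route through the two observations above.

Section~\ref{Basics} fixes notation. In Section~\ref{Categories} we recall the axioms, construct the differential Hopf algebra, and prove the equivalence. Section~\ref{Main} completes the proof of the main theorem. In Section~\ref{Applications} we deduce the axiom on duals in \cite{Ovch} from the other axioms.

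\section{Basic definitions}\label{Basics}

Let $k$ be a field, of any characteristic, with a derivation $\partial$. A \emph{$\partial$-$k$-algebra} is a commutative unital $k$-algebra with a derivation extending that of $k$. For such algebras, $\Hom$ denotes the $k$-algebra homomorphisms commuting with $\partial$. In their category, $k$ is the initial object and $\otimes=\otimes_k$ is the coproduct.

We write $a'$ for $\partial a$ and differentiate matrices entrywise. The Kronecker product $M\boxtimes N$ has the entry $m_{ij}n_{pq}$ in row $(i,p)$ and column $(j,q)$. We put
\[
M^{(1)}=\begin{pmatrix}M&M'\\0&M\end{pmatrix}.
\]

Let $\mathcal V$ be the category of finite dimensional $k$-vector spaces. The \emph{prolongation} of $V\in\mathcal V$ is $V^{(1)}=k[\partial]_{\leqslant1}\otimes V$. Writing $v$ for $1\otimes v$ and $\partial v$ for $\partial\otimes v$, we have $\partial(cv)=c'v+c\,\partial v$ for $c\in k$. A basis $e=(e_j)$ of $V$ gives the basis $(e,\partial e)$ of $V^{(1)}$. A linear map $f$ prolongs by $v\mapsto f(v)$, $\partial v\mapsto\partial f(v)$. If $f$ has matrix $M$, its prolongation has matrix $M^{(1)}$. There are three natural linear maps:
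\begin{align*}
i&:V\to V^{(1)}, & v&\mapsto v;\\
\varphi&:V^{(1)}\to V, & v&\mapsto0,\quad \partial v\mapsto v;\\
\ell&:(V\otimes W)^{(1)}\to V^{(1)}\otimes W^{(1)}, & v\otimes w&\mapsto v\otimes w,\\
&& \partial(v\otimes w)&\mapsto\partial v\otimes w+v\otimes\partial w.
\end{align*}
For a $\partial$-$k$-algebra $R$ there is also the additive map
\[
\partial:V\otimes R\to V^{(1)}\otimes R,\qquad v\otimes r\mapsto v\otimes r'+\partial v\otimes r.
\]
On columns of coordinates it is $x\mapsto\binom{x'}{x}$.

\section{Neutral differential Tannakian categories}\label{Categories}

\subsection{Definition}

Tensor categories and tensor functors are symmetric, as in \cite{DM}. As usual, $\Cat$ is essentially small, and we take it to be small.

\begin{definition}\label{Neutral}
A \emph{neutral differential Tannakian category} consists of
\begin{itemize}
\item a rigid abelian tensor category $\Cat$ with $\End(\one)=k$,
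\item an exact faithful $k$-linear tensor functor $\omega:\Cat\to\mathcal V$,
\item a functor $F:\Cat\to\Cat$, $X\mapsto X^{(1)}$, with a natural identification of $\omega(X^{(1)})$ and $\omega(X)^{(1)}$.
\end{itemize}
For all $X$ and $Y$, the maps $i$, $\varphi$, and $\ell$ are required to be the images under $\omega$ of morphisms
\[
X\to X^{(1)},\qquad X^{(1)}\to X,\qquad (X\otimes Y)^{(1)}\to X^{(1)}\otimes Y^{(1)}.
\]
\end{definition}

The definition in \cite[Section 3.1]{Ovch} contains all these requirements. It also assumes characteristic zero and an axiom on duals, neither of which we need.

\begin{definition}
For a $\partial$-$k$-algebra $R$, let $\Aut(\omega)(R)$ be the group, under composition, of families of $R$-linear automorphisms $\lambda_X$ of $\omega(X)\otimes R$ that are natural in $X$ and satisfy
\begin{gather}
\lambda_{X\otimes Y}=\lambda_X\otimes\lambda_Y,\qquad\lambda_{\one}=\id,\label{AutTensor}\\
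\partial\circ\lambda_X=\lambda_{X^{(1)}}\circ\partial.\label{AutDiff}
\end{gather}
\end{definition}

We fix $(\Cat,\omega)$ as in Definition~\ref{Neutral}. This section proves the following statement, whose two parts are Propositions~\ref{Representable} and~\ref{Equivalence}.

\begin{theorem}\label{First}
The functor $G=\Aut(\omega)$ is represented by a differential Hopf algebra $A$. The functor $\omega$ lifts to an equivalence of tensor categories $\Cat\to\Rep_G$ that commutes with prolongation.
\end{theorem}

\subsection{Differential comodules}\label{Comodules}

We recall the terminology of \cite[Section 3.3]{Ovch}. A \emph{differential Hopf algebra} is a $\partial$-$k$-algebra $A$ with a Hopf algebra structure whose comultiplication $\Delta$, counit $\varepsilon$, and coinverse $S$ commute with $\partial$. For $G=\Hom(A,-)$, the category $\Rep_G$ is that of finite dimensional $A$-comodules.

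A linear map $\rho:V\to V\otimes A$, $e_j\mapsto\sum_ie_i\otimes m_{ij}$, is a comodule structure exactly when
\[
\Delta(m_{ij})=\sum_lm_{il}\otimes m_{lj},\qquad\varepsilon(m_{ij})=\delta_{ij}.
\]
We call $M=(m_{ij})$ the matrix of the comodule. Let $V$ and $W$ be comodules with matrices $M$ and $N$. A linear map $V\to W$ with matrix $P$ is a morphism exactly when $PM=NP$. The comodules $V\otimes W$ and $V^{(1)}$ have matrices $M\boxtimes N$ and $M^{(1)}$.

The differential $\GL_n$ is represented by $k\{x_{ij},1/\det\}$, where the $x_{ij}$ are differential indeterminates. If $A$ is a quotient of this differential Hopf algebra, then $G$ embeds in $\GL_n$ and is a \emph{linear differential algebraic group}. A directed inverse limit of such groups is \emph{pro-linear}.

\subsection{Recovering an algebra over $k$}

A \emph{framed object} is an object $X$ of $\Cat$ with an ordered basis of $\omega(X)$. Put $n_X=\dim\omega(X)$. A morphism $f:X\to Y$ of framed objects is any morphism of the underlying objects, and $[f]$ is the matrix of $\omega(f)$. We frame $\one$ by $1\in k$. We frame $X\oplus Y$, $X\otimes Y$, $X^*$, and $X^{(1)}$ by the concatenated basis, the lexicographic product basis, the dual basis, and the basis $(e,\partial e)$. Here $\omega(X^*)=\omega(X)^*$, because a tensor functor preserves duals and their evaluation maps.

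For each framed object $X$, take an $n_X\times n_X$ matrix of symbols $T_X=(t^X_{ij})$. Let $\widetilde A$ be the $k$-vector space having all these symbols as a basis. Let $A$ be its quotient by the linear relations
\begin{equation}\label{Rel}
[f]\,T_X=T_Y\,[f]\qquad\text{for all }f:X\to Y.
\end{equation}
For example, the relations for the inclusions of $X$ and $Y$ in $X\oplus Y$ give $T_{X\oplus Y}=\diag(T_X,T_Y)$. In the notation of \cite{Ovch}, $t^X_{ij}$ is $a_X(e_j\otimes e_i^*)$.

\begin{lemma}\label{Algebra}
The rule
\begin{equation}\label{Mult}
T_X\boxtimes T_Y=T_{X\otimes Y}
\end{equation}
makes $A$ a commutative associative algebra with unit $t^{\one}_{11}$. Each $T_X$ is invertible over $A$, and its inverse is the transpose of $T_{X^*}$.
\end{lemma}

\begin{proof}
The rule defines a bilinear product on $\widetilde A$. Multiplying an entry of the relation for $f$ by $t^Y_{pq}$ gives an entry of the relation for $f\otimes\id_Y$ or $\id_Y\otimes f$, according to the side. So the product descends to $A$.

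The associativity and unit constraints of $\Cat$ have identity matrices, and the commutativity constraint has the matrix of the permutation $(i,p)\mapsto(p,i)$. Their relations~\eqref{Rel} are the associative, unit, and commutative laws on the generators. The relation for the evaluation $X^*\otimes X\to\one$ reads $\sum_it^{X^*}_{ij}t^X_{iq}=\delta_{jq}$, which gives the last assertion.
\end{proof}

\subsection{Differential structure}\label{Differential}

The maps $i$ and $\varphi$ have matrices $\binom I0$ and $(0\ \ I)$. Their relations~\eqref{Rel} determine the first block column and the second block row of $T_{X^{(1)}}$. Thus, for some matrix $D_X=(d^X_{ij})$ over $A$,
\begin{equation}\label{Block}
T_{X^{(1)}}=\begin{pmatrix}T_X&D_X\\0&T_X\end{pmatrix}.
\end{equation}

\begin{lemma}\label{Derivation}
The rule $T_X'=D_X$ makes $A$ a $\partial$-$k$-algebra.
\end{lemma}

\begin{proof}
Define an additive map $\partial:\widetilde A\to A$ by $\partial(c\,t^X_{ij})=c'\,t^X_{ij}+c\,d^X_{ij}$ for $c\in k$. Then
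\begin{equation}\label{Scalars}
\partial(ca)=c'\bar a+c\,\partial(a),
\end{equation}
where $\bar a$ is the class of $a\in\widetilde A$. This map sends $[f]T_X-T_Y[f]$ to
\[
[f]'\,T_X+[f]\,D_X-D_Y\,[f]-T_Y\,[f]'.
\]
That is the upper right block of $[f]^{(1)}T_{X^{(1)}}-T_{Y^{(1)}}[f]^{(1)}$, which vanishes by the relation for $F(f)$. By~\eqref{Scalars}, $\partial$ then vanishes on the $k$-span of the relations, and so descends to $A$.

For the product rule, let $e$ and $h$ be the frames of $X$ and $Y$. Group the basis of $\omega(X^{(1)}\otimes Y^{(1)})$ into the blocks $e\otimes h$, $\partial e\otimes h$, $e\otimes\partial h$, $\partial e\otimes\partial h$. By~\eqref{Mult} and~\eqref{Block}, the first block row of the relation for $\ell$ is
\[
\begin{pmatrix}T_{X\otimes Y}&D_{X\otimes Y}\end{pmatrix}
=\begin{pmatrix}T_X\boxtimes T_Y&D_X\boxtimes T_Y&T_X\boxtimes D_Y&D_X\boxtimes D_Y\end{pmatrix}
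\begin{pmatrix}I&0\\0&I\\0&I\\0&0\end{pmatrix}.
\]
Hence $D_{X\otimes Y}=D_X\boxtimes T_Y+T_X\boxtimes D_Y$. This is the product rule for two generators, and~\eqref{Scalars} extends it to their linear combinations. In particular $\partial(1)=0$, so $\partial(c\cdot1)=c'\cdot1$ for $c\in k$.
\end{proof}

\begin{proposition}\label{Representable}
The $\partial$-$k$-algebra $A$ represents $G=\Aut(\omega)$. It is a differential Hopf algebra, with
\begin{equation}\label{Hopf}
\Delta(t^X_{ij})=\sum_lt^X_{il}\otimes t^X_{lj},\qquad\varepsilon(T_X)=I,\qquad S(T_X)=T_X^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be a $\partial$-$k$-algebra. A $k$-linear map $\xi:A\to R$ is the same as a solution $\lambda_X=\xi(T_X)$ of~\eqref{Rel} in matrices over $R$. For the identity morphism between two framings of one object, \eqref{Rel} is the change of basis formula. So a solution is the same as a natural family of $R$-linear endomorphisms of the modules $\omega(X)\otimes R$.

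By Lemma~\ref{Algebra}, $\xi$ is a unital algebra homomorphism if and only if~\eqref{AutTensor} holds, and then every $\lambda_X$ is invertible. By~\eqref{Block}, for a column $x$ over $R$,
\[
\partial(\lambda_Xx)=\begin{pmatrix}\lambda_Xx'+\xi(T_X)'\,x\\ \lambda_Xx\end{pmatrix},\qquad
\lambda_{X^{(1)}}(\partial x)=\begin{pmatrix}\lambda_Xx'+\xi(T_X')\,x\\ \lambda_Xx\end{pmatrix}.
\]
So~\eqref{AutDiff} holds if and only if $\xi$ commutes with $\partial$ on the generators, and hence on $A$. We obtain $\Hom(A,R)=G(R)$, naturally in $R$.

Since $G$ takes values in groups, Yoneda's lemma makes $A$ a cogroup in the category of $\partial$-$k$-algebras, that is, a differential Hopf algebra. Here $\Delta$ is the product in $G(A\otimes A)$ of the two canonical maps $A\to A\otimes A$, the counit is the identity element of $G(k)$, and $S$ is the inverse of $\id_A$ in $G(A)$. This gives~\eqref{Hopf}.
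\end{proof}

\subsection{Equivalence of categories}

By~\eqref{Hopf}, the map $v\mapsto T_Xv$ makes $\omega(X)$ an $A$-comodule. By~\eqref{Rel}, this structure is independent of the frame and functorial in $X$. Thus $\omega$ lifts to a functor $\Cat\to\Rep_G$. The lift is a tensor functor by Lemma~\ref{Algebra}. It commutes with prolongation, since~\eqref{Block} now reads $T_{X^{(1)}}=T_X^{(1)}$.

\begin{lemma}\label{Subobjects}
Let $X$ be a framed object, and let $P$ and $Q$ be matrices over $k$ such that $P\,T_X\,Q=0$ over $A$. Then there is a subobject $Z\subset X$ with
\[
\im Q\subset\omega(Z)\subset\ker P.
\]
In particular, every subcomodule of $\omega(X)$ equals $\omega(Z)$ for a subobject $Z\subset X$.
\end{lemma}

\begin{proof}
In $\widetilde A$, the entries of $PT_XQ$ are linear combinations of the relations for finitely many morphisms $f_s:X_s\to Y_s$. Let $\Sigma$ be the finite set of framed objects consisting of $X$ and all $X_s$, $Y_s$. Let $E$ be the space of tuples $m=(m_Y)_{Y\in\Sigma}$, where $m_Y$ is an $n_Y\times n_Y$ matrix over $k$, such that
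\[
[f_s]\,m_{X_s}-m_{Y_s}\,[f_s]=0\qquad\text{for all }s.
\]
The tuple of identity matrices lies in $E$. Substituting $m_Y$ for $T_Y$ shows that $Pm_XQ=0$ for every $m\in E$.

Identify $\omega(Y^{\oplus r})$, column by column, with the space of $n_Y\times r$ matrices over $k$. Left multiplication by $[f]$ comes from the morphism $f^{\oplus r}$. Right multiplication by any matrix over $k$ also comes from a morphism, since $\omega$ is $k$-linear. Therefore the linear map whose kernel is $E$ comes from a morphism
\[
\bigoplus_{Y\in\Sigma}Y^{\oplus n_Y}\longrightarrow\bigoplus_sY_s^{\oplus n_{X_s}}.
\]
The kernel $K$ of this morphism satisfies $\omega(K)=E$, by exactness.

For each column $q$ of $Q$, the map $m\mapsto m_Xq$ likewise comes from a morphism $K\to X$. Let $Z$ be the sum of the images of these morphisms. By exactness, $\omega(Z)$ is spanned by the vectors $m_Xq$. These vectors lie in $\ker P$, and they include the columns of $Q$. This proves the first assertion.

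For a subcomodule $W$, choose $P$ and $Q$ with $\im Q=W=\ker P$. The inclusion $\rho(W)\subset W\otimes A$ gives $PT_XQ=0$, and so $W=\omega(Z)$.
\end{proof}

\begin{proposition}\label{Equivalence}
The functor $\omega:\Cat\to\Rep_G$ is an equivalence.
\end{proposition}

\begin{proof}
It is \emph{faithful} by hypothesis. To see that it is \emph{full}, let $u:\omega(X)\to\omega(Y)$ be a map of comodules. By Lemma~\ref{Subobjects}, its graph is $\omega(Z)$ for some $Z\subset X\oplus Y$. Let $p_X$ and $p_Y$ be the projections of $Z$. Since $\omega(p_X)$ is bijective and $\omega$ is exact and faithful, $p_X$ has zero kernel and cokernel. So it is invertible, and $u=\omega(p_Y\circ p_X^{-1})$.

To see that it is \emph{essentially surjective}, let $V$ be a comodule of dimension $n$. Regard $A$ as a comodule through $\Delta$. By the comodule axioms, the coaction embeds $V$ as a subcomodule of $V\otimes A\cong A^n$. By~\eqref{Hopf}, each row of $T_X$ defines a map of comodules
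\[
\omega(X)\to A,\qquad e_j\mapsto t^X_{ij},
\]
and the images of these maps span $A$. Taking a finite direct sum, we get a map of comodules $\pi:\omega(Y)\to A^n$ whose image contains $V$. By Lemma~\ref{Subobjects}, $\pi^{-1}(V)=\omega(Z)$ for some $Z\subset Y$, and the kernel of the surjection $\omega(Z)\to V$ is $\omega(Z_0)$ for some $Z_0\subset Z$. Hence $V\cong\omega(Z/Z_0)$.
\end{proof}

This proves Theorem~\ref{First}.

\section{Main theorem}\label{Main}

For a framed object $X$, let $\B_X=k\{T_X,1/\det T_X\}$ be the $\partial$-$k$-subalgebra of $A$ generated by the entries of $T_X$ and by $1/\det T_X$. By~\eqref{Rel}, it does not depend on the frame. Let $\Cat_X$ be the smallest full subcategory containing $\one$ and $X$ and closed under $\oplus$, $\otimes$, duals, $F$, and subquotients.

\begin{theorem}[{Ovchinnikov \cite[Theorem 2]{Ovch}}]\label{MainTheorem}
For every neutral differential Tannakian category $(\Cat,\omega)$, the functor $\omega$ lifts to a tensor equivalence
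\[
\Cat\cong\Rep_G,\qquad G=\Aut(\omega),
\]
that commutes with prolongation. Moreover:
\begin{enumerate}
\item $G$ is represented by the differential Hopf algebra $A=\varinjlim\B_X$;
\item each $G_X=\Hom(\B_X,-)$ is a linear differential algebraic group, so that $G=\varprojlim G_X$ is pro-linear;
\item $G_X\cong\Aut(\omega|_{\Cat_X})$ and $\Cat_X\cong\Rep_{G_X}$.
\end{enumerate}
\end{theorem}

Part (3) identifies our $\B_X$ with the algebras of the same name in \cite{Ovch}, which are built from $\Cat_X$. It is not needed for the other assertions.

\begin{proof}
The equivalence and the representability are Theorem~\ref{First}. By~\eqref{Hopf}, the map
\[
k\{x_{ij},1/\det\}\to A,\qquad x_{ij}\mapsto t^X_{ij},
\]
is a homomorphism of differential Hopf algebras. So its image $\B_X$ is a differential Hopf subalgebra, and $G_X$ embeds in $\GL_{n_X}$. Since $T_{X\oplus Y}=\diag(T_X,T_Y)$, both $\B_X$ and $\B_Y$ lie in $\B_{X\oplus Y}$. Thus the $\B_X$ form a directed family with union $A$, which proves (1) and (2).

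The category $\Cat_X$ also satisfies Definition~\ref{Neutral}. Let $A_X$ be its differential Hopf algebra. By Theorem~\ref{First}, part (3) follows once the canonical homomorphism $A_X\to A$ is shown to be injective with image $\B_X$.

Using direct sums, write an element of $A_X$ as $PT_YQ$, with $Y$ in $\Cat_X$, a row $P$, and a column $Q$. If it vanishes in $A$, Lemma~\ref{Subobjects} gives a subobject $j:Z\to Y$ with $P[j]=0$ and $Q=[j]Q_0$ for some $Q_0$. As $Z$ lies in $\Cat_X$, we get $PT_YQ=P[j]T_ZQ_0=0$ in $A_X$. This proves injectivity.

The image is a $\partial$-$k$-subalgebra over which $T_X$ is invertible, so it contains $\B_X$. Conversely, consider the property $T_Y\in\GL_{n_Y}(\B_X)$, which is independent of the frame. It holds for $\one$ and $X$. It is preserved by $\oplus$, $\otimes$, duals, and $F$, by the formulas for the corresponding matrices. It passes to subobjects $Z\subset Y$ and to quotients $Y/Z$, because in adapted frames~\eqref{Rel} makes $T_Y$ block triangular with diagonal blocks $T_Z$ and $T_{Y/Z}$. So it holds throughout $\Cat_X$, and the image is $\B_X$.
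\end{proof}

\section{An application}\label{Applications}

In \cite{Ovch}, a separate axiom on duals serves to make the coinverse commute with $\partial$. We obtained that property from Yoneda's lemma, and can now deduce the axiom.

\begin{corollary}
For every framed object $X$ there is an isomorphism $g_X:(X^*)^{(1)}\to(X^{(1)})^*$ with matrix $J=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. It respects the splittings given by the frames, and
\[
g_X\circ i_{X^*}=\varphi_X^*,\qquad i_X^*\circ g_X=\varphi_{X^*},
\]
where $i_X$ and $\varphi_X$ are the morphisms lifting $i$ and $\varphi$.
\end{corollary}

\begin{proof}
Put $U=T_{X^*}$, the inverse transpose of $T_X$. The map $M\mapsto M^{(1)}$ preserves products and identity matrices, hence inverses. So Lemmas~\ref{Algebra} and~\ref{Derivation} give
\[
T_{(X^*)^{(1)}}=\begin{pmatrix}U&U'\\0&U\end{pmatrix},\qquad
T_{(X^{(1)})^*}=\begin{pmatrix}U&0\\U'&U\end{pmatrix}.
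\]
The matrix $J$ intertwines these two. By Proposition~\ref{Equivalence}, it comes from an isomorphism $g_X$. The two identities hold for the matrices, and so they hold in $\Cat$ because $\omega$ is faithful.
\end{proof}

\section{Conclusions}

The differential Tannakian theorem follows from the linear system~\eqref{Rel}. Tensor products multiply its unknowns, prolongations differentiate them, and finite subsystems produce the subobjects needed for the equivalence. The whole difference from the classical case lies in Section~\ref{Differential}: omitting $F$ and $\partial$ from the argument leaves a proof of Saavedra's theorem.

\end{document}
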